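\documentclass{amsart}

\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\alg}{\textnormal{\textsf{Match}}}
\newcommand{\radix}{\textnormal{\textsf{RadixSort}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\nxt}{next}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Simpler fully compressed pattern matching by recompression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressed pattern matching, Straight-line programs, Recompression}

\begin{abstract}
In fully compressed pattern matching the text and the pattern are given by
straight-line programs, of sizes $n$ and $m$.
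Je\.z showed that all occurrences can be found deterministically in $\Oh((n+m)\log M)$ time,
where $M$ is the length of the pattern, if $M$ fits in $\Oh(1)$ machine words,
and with an extra factor $\log(n+m)$ otherwise.

We give a short, self-contained proof of this theorem.
The algorithm repeats one operation: it cuts both strings into pieces and replaces each piece by a letter,
which also records two bits about the neighbouring pieces.
These bits replace the case analysis for the ends of the pattern,
and one identity applies the operation to a rule of the grammar.
The proof also shows that the extra factor $\log(n+m)$ is not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Compression and straight-line programs}
A repetitive string can be exponentially longer than its compressed description,
so one would like to search it without unpacking it.
A standard model of such a description is the \emph{straight-line program} (SLP):
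an acyclic grammar in which each nonterminal has a single rule, either $X\to YZ$ or $X\to a$.
The string derived from $X$ is denoted by $\val(X)$, and the size of an SLP is its number of rules.

\subsubsection*{Problem statement}
The input of \emph{fully compressed pattern matching} consists of an SLP of size $n$ for a text $t$ of length $N$
and an SLP of size $m$ for a pattern $p$ of length $M$.
The output is a small representation of all occurrences of $p$ in $t$, from which they can be counted and located.

\subsubsection*{Previous and related results}
Equality of SLP-compressed strings is decidable in polynomial time~\cite{Plandowski,MSU},
and recently it was shown to be in $\mathsf{NC}$~\cite{LN}.
For pattern matching, the polynomial algorithm of Karpinski et~al.~\cite{KRS}
was followed by the bounds $\Oh(n^2m^2)$ of Miyazaki et~al.~\cite{MST} and $\Oh(n^2m)$ of Lifshits~\cite{Lifshits}.
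Je\.z~\cite[Theorem~1]{Jez} used recompression to compute a representation of size $\Oh(n+m)$ in time $\Oh((n+m)\log M)$.
This needs constant-time arithmetic on numbers up to $M$; without it, both of his bounds grow by a factor $\log(n+m)$.
If the pattern is not compressed, linear time is possible~\cite{GG}.

Recompression was later used for longest common extensions by I~\cite{I},
who also simplified its block compression step for words of $\Omega(\log N)$ bits,
and for internal pattern matching queries, see Duyster and Kociumaka~\cite{DK}.
Those works parse the text completely, in a number of rounds governed by $N$ rather than by $M$.
We know of no proof of Je\.z's theorem other than the original one.

\subsubsection*{Our results and techniques}
We prove both cases of Je\.z's theorem at once, obtaining the better bounds under the weaker assumption.

\begin{theorem}
\label{thm:main}
With machine words of $\Omega(\log(n+m))$ bits, the deterministic algorithm \alg{} computes in $\Oh((n+m)\log M)$ time
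a representation of all occurrences of the pattern that takes $\Oh(n+m)$ words.

From this representation, $\Oh(n+m)$ arithmetic operations on $\Oh(\log N)$-bit numbers give the number of occurrences.
If $N$ fits in $\Oh(1)$ words, then for any $j$ the position of the $j$-th occurrence is obtained in $\Oh(n+m)$ time.
\end{theorem}

As in~\cite{Jez}, both strings are compressed in $\Oh(\log M)$ phases, while the grammar stays of linear size.
Three parts of the original proof are replaced.

\begin{itemize}
\item \emph{The ends of the pattern.}
A compression may merge an end of an occurrence with its surroundings.
In~\cite{Jez} this is prevented by marker letters and several replacement schemes,
which depend on how the pattern begins and ends and which need their own proofs of correctness and of shortening.
We let such merges happen and discard both ends of the pattern.
Every new letter records whether the discarded ends stand next to it (Lemma~\ref{lem:occurrences}).
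\item \emph{The grammar.}
In~\cite{Jez} blocks, non-crossing pairs and crossing pairs have separate procedures,
and letters are popped out of nonterminals.
Here one formula gives the new form of each rule (Lemma~\ref{lem:seam}).
\item \emph{Long blocks.}
In~\cite{Jez} their lengths are split into common lengths and offsets, which are sorted, thinned out and reassigned.
We keep the lengths in a binary trie, where they are already sorted (Lemma~\ref{lem:trie}).
\end{itemize}

\paragraph{Similar techniques}
Several ideas are taken from Je\.z~\cite{Jez,JezGrammar}: compressing blocks and the pairs selected by a partition of the alphabet,
choosing one partition greedily for the pattern and another for the grammar,
ignoring the lengths of blocks that cannot occur in the pattern,
and paying for long numbers with the growth of the weights of letters.
Alternating between the two partitions follows I~\cite{I}.
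That only the ends of a string are parsed differently in different contexts is the basis of~\cite{MSU,ABR}
and of the popped sequences of~\cite{I,DK}.
Our seams are a run-length variant of the strings with which Goto et~al.~\cite{GBIT} count $q$-grams in an SLP.
We have not seen the two-bit labels in earlier work on this problem.
Apart from \radix, everything that we use is proved below.

\subsubsection*{Computational model}
We use the word RAM. As in~\cite{Jez}, the input letters are integers bounded by a polynomial in $n+m$.
\radix{} sorts $\Oh(n+m)$ constant-length tuples of such integers in $\Oh(n+m)$ time,
so we may assume that the letters are $1,2,\ldots$\,.
The two SLPs have disjoint sets of nonterminals, all reachable from the start symbols.
Note that $\log M\le m$; for $M=1$ read $\log M$ as $1$.
We assume that $M\le N$, as otherwise there is no occurrence.
This is tested by computing $M$ and $\min(M,N)$ with $\Oh(n+m)$ additions of $\Oh(\log M)$-bit numbers.

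\subsubsection*{Organisation of the paper}
Section~\ref{sec:toy} describes one phase on explicit strings, and Section~\ref{sec:slp} carries it out on SLPs.
Section~\ref{sec:time} deals with the lengths of blocks and completes the proof.

\section{Toy example: explicit strings}
\label{sec:toy}

A \emph{block} of a string is a maximal substring of the form $a^k$.
Fix a partition of the alphabet into $\Sigma_\ell$ and $\Sigma_r$.
A pair of letters $ab$ is \emph{glued} if $a=b$ or $ab\in\Sigma_\ell\Sigma_r$.
A \emph{cut} of a string is a gap between two consecutive letters that are not glued;
the two ends of the string are not cuts.
The cuts divide the string into \emph{pieces}.
A piece has at most two blocks, since the letter of a middle block would belong to both $\Sigma_\ell$ and $\Sigma_r$.

Suppose that $p$ has at least two cuts, and let $L,P_1,\ldots,P_k,R$ be its pieces, where $k\ge1$.
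In an occurrence of $p$, only $L$ and $R$ can be parts of larger pieces of the text.
We drop them, and let the other pieces check for their presence.
The \emph{label} of three consecutive pieces $A,B,C$ of any string is
\[
\langle A,B,C\rangle=\bigl(B,\ [L\text{ is a suffix of }A],\ [R\text{ is a prefix of }C]\bigr),
\]
where $[\,\cdot\,]$ is the truth value. For a string $w$ with pieces $W_0,\ldots,W_{d+1}$ let
\[
\widehat w=\langle W_0,W_1,W_2\rangle\,\langle W_1,W_2,W_3\rangle\cdots\langle W_{d-1},W_d,W_{d+1}\rangle .
\]
This is a string whose letters are labels. It is empty if $w$ has fewer than three pieces.

For example, let $\Sigma_r=\emptyset$, $p=aa|b|cc$ and $t=aaa|b|cc|a|b|cc$.
Then $\widehat p=(b,1,1)$.
The first $b$ of the text becomes $(b,1,1)$ and the second becomes $(b,0,1)$.

\begin{lemma}
\label{lem:occurrences}
Let $T_0,T_1,\ldots$ be the pieces of $t$.
The occurrences of $\widehat p$ in $\widehat t$ are in bijection with the occurrences of $p$ in $t$:
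the one at position $i$ of $\widehat t$ corresponds to the one that begins $|L|$ letters before $T_i$.
\end{lemma}
\begin{proof}
Whether a gap is a cut depends only on its two letters, so the cuts of $t$ inside an occurrence of $p$ are exactly the cuts of $p$.
Hence the occurrences of $p$ correspond to the indices $i$ such that
\begin{equation}
\label{eq:occurrence}
(T_i,\ldots,T_{i+k-1})=(P_1,\ldots,P_k),\qquad
L\text{ is a suffix of }T_{i-1},\qquad
R\text{ is a prefix of }T_{i+k}.
\end{equation}
In $\widehat p$, the first bit of the first label and the second bit of the last label are $1$.
So~\eqref{eq:occurrence} says precisely that the $k$ labels of $\widehat t$ starting at position $i$
agree with $\widehat p$ on the pieces and on these two bits.
Each of the remaining bits is determined by one of the $k$ pieces, so they agree as well.
\end{proof}

The length of $\widehat p$ is the number of cuts of $p$ minus one, so we want to glue many pairs.
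The usual greedy algorithm for maximum cut does this.

\begin{lemma}[cf.~\cite{Jez,JezGrammar}]
\label{lem:partition}
Given a list of $q$ pairs over $\Sigma=\{1,\ldots,|\Sigma|\}$, with non-negative integer scores whose sum fits in $\Oh(1)$ words,
we can find in $\Oh(q+|\Sigma|)$ time a partition for which the glued pairs carry at least a quarter of the total score.
\end{lemma}
\begin{proof}
Pairs $aa$ are always glued, so discard them. Attach every other pair to the larger of its two letters.
Place the letters in increasing order.
Each pair attached to the current letter is split between the two classes by exactly one of the two choices;
take the choice that splits the larger score.
In the end $\Sigma_\ell\Sigma_r\cup\Sigma_r\Sigma_\ell$ carries at least half of the score.
Exchange the classes if $\Sigma_r\Sigma_\ell$ carries more than $\Sigma_\ell\Sigma_r$.
\end{proof}

\section{Pattern matching for SLPs}
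\label{sec:slp}

A \emph{phase} replaces $p$ and $t$ by $\widehat p$ and $\widehat t$.
From now on $p$ and $t$ denote the current strings, while $M$ and $N$ remain the original lengths.

\subsection{Form of the grammar}
We keep both SLPs in one grammar $G$, with all rules of the form
\[
X\to Y\,v_X\,Z ,
\]
where $v_X$ is an explicit, possibly empty, string of letters.
Each of the nonterminals $Y,Z$ may be absent, and then its value is taken to be $\epsilon$.
The input rules have this form.
For each of the two start symbols $S$ we add rules $S'\to uS$ and $S''\to S'u'$, initially with $u=u'=\epsilon$,
and make $S''$ the start symbol. This lets us attach a letter to either end of $p$ and $t$.

There are $g=n+m+4$ rules, and we write $|G|=\sum_X|v_X|$.
The algorithm changes only the strings $v_X$. A nonterminal stays in place even when its value becomes empty.

\subsection{Compression of a rule}
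The first and the last piece of $\val(X)$ may grow when $\val(X)$ is put in a context,
so we keep inside $X$ only the labels that do not involve them.
Any four consecutive cuts of a string $w$ enclose three pieces, and so they define a label.
Let $\varphi(w)$ be the sequence of these labels, from left to right.
If $\#$ is a new letter, in neither class of the partition, then
\begin{equation}
\label{eq:sentinels}
\varphi(\#w\#)=\widehat w .
\end{equation}

Call $w$ \emph{long} if it has at least four cuts.
For a long $w$, let $\head(w)$ be the prefix that ends at the fourth cut,
and $\tail(w)$ the suffix that begins at the fourth cut from the right; each of them has exactly three cuts.
If $w$ is not long, let $\head(w)=\tail(w)=w$.
The \emph{seam} of a rule $X\to Yv_XZ$ is
\[
s_X=\tail(\val(Y))\;v_X\;\head(\val(Z)).
\]

\begin{lemma}
\label{lem:seam}
Let $w=yvz$ and $s=\tail(y)\,v\,\head(z)$. Then
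\begin{equation}
\label{eq:seam}
\varphi(w)=\varphi(y)\,\varphi(s)\,\varphi(z),
\end{equation}
and $w$ is long if and only if one of $y,s,z$ is.
Moreover, $\head(w)$ equals $\head(y)$ if $y$ is long and $\head(s)$ otherwise.
Symmetrically, $\tail(w)$ equals $\tail(z)$ if $z$ is long and $\tail(s)$ otherwise.
\end{lemma}
\begin{proof}
The cuts of $s$ are the last three cuts of $y$, the first three cuts of $z$ (all of them, if there are fewer),
and the cuts of $w$ that are inside neither $y$ nor $z$.
So four consecutive cuts of $w$ lie inside $s$ exactly when they lie neither all inside $y$ nor all inside $z$.
The quadruples inside $y$ come first and those inside $z$ come last. This proves the first two claims.

If $y$ is long, then $w$ and $y$ have the same fourth cut.
Otherwise $s$ is a prefix of $w$.
It is either the whole of $w$, or it has at least three cuts and ends at a cut of $w$.
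In both cases $\head(s)=\head(w)$.
\end{proof}

\subsection{The algorithm}
By~\eqref{eq:seam} and induction, replacing every $v_X$ by $\varphi(s_X)$ turns every $\val(X)$ into $\varphi(\val(X))$.
Together with~\eqref{eq:sentinels}, this implements a phase.

\begin{algorithm}[H]
\caption{\alg}
\begin{algorithmic}[1]
\For{phase $1,2,3,\ldots$}
  \State choose a partition $\Sigma_\ell,\Sigma_r$ \label{line:partition} \Comment{Lemma~\ref{lem:sizes}}
  \State attach $\#$ to both ends of $p$ and of $t$
  \For{each nonterminal $X$, bottom-up}
    \State compute $s_X$, the head and tail of $\val(X)$, and whether $\val(X)$ is long \Comment{Lemma~\ref{lem:seam}}
  \EndFor
  \If{$\#p\#$ is not long} \Comment{$p$ has at most one cut}
    \State remove the letters $\#$ and \Return $G$ with the partition
  \EndIf
  \State read $L$ from $\head(\#p\#)$ and $R$ from $\tail(\#p\#)$
  \For{each nonterminal $X$} $v_X\gets\varphi(s_X)$
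  \EndFor
  \State rename the labels in $G$ to letters $1,2,\ldots$ \label{line:rename}
\EndFor
\end{algorithmic}
\end{algorithm}

In line~\ref{line:rename}, different labels get different letters,
and all copies of a label that occurs in $\widehat p$ get the same letter.
Copies of any other label may get different letters, as they match nothing in the pattern anyway.
Thus, by Lemma~\ref{lem:occurrences}, each phase preserves the occurrences and their order.

Each letter has a \emph{weight}, the number of input letters that it stands for.
Input letters have weight $1$, the weight $\wt(w)$ of a string is the sum of the weights of its letters,
and a letter that replaces a label $(B,\cdot,\cdot)$ has weight $\wt(B)$.
A phase only decreases $\wt(p)$, so every letter of the current pattern has weight at most $M$.

\subsection{Grammar size and number of phases}
Odd phases take care of the grammar, and even phases take care of the pattern.

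\begin{lemma}
\label{lem:sizes}
After $\Oh(m\log M)$ preprocessing, line~\ref{line:partition} can be performed in $\Oh(n+m)$ time per phase
so that $|G|=\Oh(n+m)$ throughout and there are $\Oh(\log M)$ phases.
\end{lemma}
\begin{proof}
\emph{The grammar.}
If $v_X$ has $c$ cuts, then $s_X$ has at most $3+1+c+1+3$ cuts, so $|\varphi(s_X)|\le c+5$.
The four letters $\#$ add at most four cuts to the strings $v_X$.
Hence, if these strings have $C$ cuts in total just after line~\ref{line:partition}, the new grammar has size at most $C+5g+4$.
Always $C\le|G|$.
In an odd phase we apply Lemma~\ref{lem:partition} to all pairs of consecutive letters in the strings $v_X$,
each with score $1$, and get $C\le\frac34|G|$.
So an odd phase and the next one change the size from $|G|$ to at most $\frac34|G|+10g+8$.
Initially $|G|\le g$, thus $|G|=\Oh(g)$ throughout. The alphabet has at most $|G|$ letters.

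\emph{The pattern.}
Let $\mu_X\le M$ be the number of nodes labelled $X$ in the derivation tree of the pattern.
These numbers never change.
We compute them and their bit lengths once, top-down, with $\Oh(m)$ additions of $\Oh(\log M)$-bit numbers.

In an even phase we find, bottom-up, the first and the last letter of each non-empty value.
For each rule $X\to Yv_XZ$ of the pattern we list the pairs of consecutive letters of $\val(X)$
that are inside neither $\val(Y)$ nor $\val(Z)$.
The list has $q\le|G|+g$ entries.
An entry listed for $X$ accounts for $\mu_X$ of the $|p|-1$ gaps of $p$, and every gap is accounted for exactly once.

The numbers $\mu_X$ may be too large to serve as scores, so we keep only their leading bits.
An entry listed for $X$ gets the score $\lfloor\mu_X/2^e\rfloor$,
where $e\ge0$ is the least integer for which every score is at most one bit longer than $q$.
Each score is extracted in constant time, and the total score is $W=\Oh(q^2)$.
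If $e=0$, then $|p|-1=W$. If $e>0$, then some score exceeds $q$, and so
\[
|p|-1\le2^e(W+q)\le2^{e+1}W .
\]
In both cases Lemma~\ref{lem:partition} glues at least $2^eW/4\ge(|p|-1)/8$ gaps of $p$, whence $|\widehat p|<\frac78|p|$.
Odd phases do not lengthen the pattern, and the pattern never becomes empty. So there are $\Oh(\log M)$ phases.
\end{proof}

\subsection{Number and positions of occurrences}
\label{sec:queries}
The output of \alg{} is our representation.
Its pattern has at most one cut, hence at most four blocks, and such a pattern can be matched naively.

To locate the occurrences in the original text we store a little more.
Call the weight of the part of $t$ before an occurrence its \emph{offset}.
By Lemma~\ref{lem:occurrences}, a phase decreases all offsets by the same, possibly negative, number $\wt(T_0)-\wt(L)$;
the piece $T_0$ is read from $\head(\#t\#)$.
Let $\Delta$ be the sum of these numbers over all completed phases.
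(If $t$ becomes empty, there is nothing to locate.)
When $N$ fits in $\Oh(1)$ words, the weights of the current letters and $\Delta$ are maintained and added to the output.

\begin{lemma}
\label{lem:queries}
The output of \alg{} supports the queries of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Using Lemma~\ref{lem:seam}, compute all heads, tails and seams as lists of blocks with exact lengths.
A head or tail has at most $8$ blocks, so this takes $\Oh(n+m)$ arithmetic operations.
It also yields the blocks of $p=\head(p)$.

Consider a rule $X\to Yv_XZ$ of the text, with $y=\val(Y)$ and $z=\val(Z)$.
From left to right, the occurrences of $p$ in $\val(X)$ are those inside $y$,
then those inside neither $y$ nor $z$, which we call the \emph{own} occurrences of $X$, and then those inside $z$.
An own occurrence lies in $s_X$, since otherwise it would contain four cuts of $y$ or of $z$.
The own occurrences that begin in a given block $a^k$ of $s_X$ form an interval of positions, found with $\Oh(1)$ operations.
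Indeed, if $p=a^i$, then $p$ occurs at the first $\max(0,k-i+1)$ positions of the block.
Otherwise there is at most one candidate position, which is tested on at most four blocks.
Of these occurrences we keep the ones that end after $\tail(y)$ and begin before $\head(z)$.
So all own occurrences are counted with $\Oh(n+m)$ operations,
and a bottom-up summation gives the number of occurrences in every $\val(X)$.

To find the $j$-th occurrence, compute $\wt(\val(X))$ for all $X$.
Guided by the counts, descend from the start symbol to the nonterminal that owns this occurrence,
and add up the weight of everything to the left of the occurrence.
Each rule is visited at most once, so we get the offset in $\Oh(n+m)$ time.
The position in the original text is this offset plus $\Delta+1$.
\end{proof}

\section{Running time}
\label{sec:time}

During a phase, too, heads, tails and seams are stored as lists of blocks.
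A seam $s_X$ has at most $|v_X|+16$ blocks, so there are $\Oh(n+m)$ blocks in a phase.
It remains to compute and compare their lengths, which need not fit in a machine word.

\subsubsection*{Useless blocks}
Call a block $a^k$ \emph{useless} if $a$ does not occur in the current pattern, or if $k$ has more bits than $M$.
The length of a useless block is recorded as $\infty$.
No block of $p$ is useless, and every length recorded as a number is below $2M$.
The letters of $p$ are found by scanning the rules of the pattern.

A block of a seam $\tail(y)\,v_X\,\head(z)$ consists of at most one block of $\tail(y)$, some letters of $v_X$,
and at most one block of $\head(z)$.
If its letter is not in $p$, or if one of its parts is useless, then it is useless and nothing is computed.
Otherwise we make one \emph{addition} if both outer parts are present, then one \emph{increment} for each letter from $v_X$,
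and finally we check the bit length of the result.
(If there is no outer part, we start from $0$.)
Thus a phase makes at most $|G|$ increments and at most one addition per rule,
and the result $k$ of an addition satisfies $2\le k<4M$.

\subsubsection*{Length representation}
We will be able to pay for additions bit by bit, but increments have to take amortised constant time.
A trie achieves this, and it also sorts the lengths.

\begin{lemma}
\label{lem:trie}
Consider a sequence of $d$ increments and $r$ additions, in which each operand is $0$ or an earlier result,
and the additions have results $k_1,\ldots,k_r\ge2$. Let $\tau=1+d+\sum_i\log k_i$.
The sequence can be executed in $\Oh(\tau)$ time, with the bit length of each result available at once.
In further $\Oh(\tau)$ time the results can be given integer ranks of value $\Oh(\tau)$ that compare exactly as the results do.
\end{lemma}
\begin{proof}
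Consider the tree with root $0$ in which each $k\ge1$ is a child of $\lfloor k/2\rfloor$.
We create its nodes when they are first needed, and represent a number by a pointer to its node.
A node stores its last bit, its depth (which is its bit length), and links to its parent and children.

For an addition with result $k$, read both operands by walking up to the root, add them bit by bit,
and walk down to the result. This takes $\Oh(\log k)$ time.

For an increment we find the node $\nxt(k)$ of $k+1$.
If $k$ is even, it is the child with bit $1$ of $k/2$.
If $k$ is odd, it is the child with bit $0$ of $\nxt(\lfloor k/2\rfloor)$.
The answer is stored at $k$ and never computed again, so each odd node makes a recursive call at most once.
An increment creates at most one odd node, and an addition with result $k$ creates $\Oh(\log k)$ nodes.
Hence all increments take $\Oh(\tau)$ time, and there are $\Oh(\tau)$ nodes.

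A breadth-first traversal that visits the child with bit $0$ first lists the nodes in increasing order. This gives the ranks.
\end{proof}

\subsubsection*{Cost of additions}
One addition may cost $\Theta(\log M)$, but then it leaves a much heavier letter in its rule.
The following argument adapts the one that Je\.z~\cite{Jez} uses for his common lengths.

\begin{lemma}
\label{lem:additions}
Let $k_1,\ldots,k_r$ be the results of the additions made for one rule, in the order of phases.
Then $k_1\cdots k_r\le4M^2$.
\end{lemma}
\begin{proof}
Let $r\ge1$ and let the rule be $X\to Yv_XZ$.
An addition needs both $\val(Y)$ and $\val(Z)$ to be non-empty.
So this is not one of the four added rules, and $\#$ occurs in none of $\val(Y),v_X,\val(Z)$.
Let $\omega$ be the largest weight of a letter of $v_X$, or $1$ if $v_X$ is empty.
When an addition is made for a block of a letter $a$, this block covers all of $v_X$, and $a$ occurs in $p$.
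At that moment
\begin{equation}
\label{eq:omega}
\omega\le\wt(a)\le M .
\end{equation}

Consider any phase before the one with the last addition.
In this phase $\val(Y)$ and $\val(Z)$ are long, as otherwise one of them would become empty and remain so.
Hence the tail and the head in $s_X$ have three cuts each,
and every piece of $s_X$ between these two triples of cuts becomes a letter of the new $v_X$.
These pieces contain all letters of the old $v_X$, so $\omega$ does not decrease.
If the $i$-th addition is made in this phase, for a letter $a$, then one of these pieces contains $a^{k_i}$.
By~\eqref{eq:omega}, $\omega$ then grows at least $k_i$ times.

So at the last addition $k_1\cdots k_{r-1}\le\omega\le M$. Finally, $k_r<4M$.
\end{proof}

\subsubsection*{Main proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:slp}, \alg{} preserves the occurrences, makes $\Oh(\log M)$ phases,
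and returns a grammar of size $\Oh(n+m)$ that supports the queries. We bound the time of a phase.

The heads, tails and seams are computed using Lemma~\ref{lem:trie}, with a new trie in each phase,
and afterwards the finite lengths are replaced by their ranks.
The ranks are $\Oh((n+m)\log M)$, so they are polynomial in $n+m$.

A piece has at most two blocks, so each bit of a label is found with $\Oh(1)$ comparisons.
Lengths are compared only between a block of $L$ or $R$ and a block of the same letter.
This letter occurs in $p$, so here $\infty$ stands for a number larger than $M$, and the comparison is correct.

A label whose piece has a useless block does not occur in $\widehat p$,
and in line~\ref{line:rename} we give each of its copies in $G$ a letter of its own.
Any other label is described exactly by at most two letters, their ranks, and two bits.
We rename these labels with \radix.
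If $N$ fits in $\Oh(1)$ words, we also keep the exact length with each block,
which gives the new weights and $\Delta$ at constant cost per block.

Thus a phase takes $\Oh(n+m)$ time, plus $\Oh(\log k)$ for each addition with result $k$.
By Lemma~\ref{lem:sizes} the former terms sum to $\Oh((n+m)\log M)$.
By Lemma~\ref{lem:additions} the latter sum to $\Oh(\log M)$ for each of the $g$ rules.
The total time, including the preprocessing, is $\Oh((n+m)\log M)$.
\end{proof}

\end{document}
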